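\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Tame automorphisms and quiver varieties]
{Tame automorphisms and framed quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Wilson proved that the automorphism group of the Weyl algebra
is transitive on each Calogero--Moser space. We prove the corresponding
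theorem for the Nakajima varieties of an arbitrary quiver, provided that
every vertex is framed, and framed at least twice if it carries a loop.
This covers the Gibbons--Hermsen spaces and the framed instanton moduli
spaces of every rank $r\ge 2$. We show further that the tame symplectic
group realizes arbitrary symplectic jets at any finite set of points,
both on these varieties and on the Calogero--Moser spaces themselves.
Some hypothesis on the framing is necessary: we point out that the
transitivity conjecture of Bocklandt and Le Bruyn fails for the quiver
$\widetilde D_4$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Our purpose is to extend the transitivity theorem of Berest and Wilson
\cite{BW} to arbitrary quivers, and to strengthen its conclusion. We first
recall that theorem. The Calogero--Moser space $\mathcal C_n$ consists of
the solutions of
\begin{equation}\label{cm}
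[X,Y]+vw=1
\end{equation}
modulo $\GL_n$, where $X,Y$ are $n\times n$ matrices, $v$ is a column and
$w$ is a row. It is a smooth affine symplectic variety of dimension $2n$
(see \cite{W}). The automorphism group $G$ of the Weyl algebra acts on it,
and is generated by the transformations
\begin{equation}\label{gens}
(X,Y)\mapsto (X+\varphi(Y),Y),\qquad (X,Y)\mapsto (X,Y+\varphi(X)),
\end{equation}
where $\varphi$ is a polynomial. By Theorem~1.3 of \cite{BW} the action is
transitive; this is what classifies the ideals of the Weyl algebra up to
isomorphism and the action of $G$.

Now let $Q$ be any finite quiver; loops and multiple edges are allowed.
The arrows of its double come in opposite pairs $a,a^*$, and we put
$\eps(a)=1$, $\eps(a^*)=-1$ for $a$ in $Q$. A \emph{framing} is a finite
set $F$ of \emph{labels}, each label $k$ being attached to a vertex
$i(k)$. Let $r_i$ be the number of labels at $i$. For a dimension vector
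$n=(n_i)$, put $V=\bigoplus V_i$ with $V_i=\C^{n_i}$. Let $\Rep(n)$ be the
space of triples $(x,v,w)$, where $x=(x_a)$ is a representation of the
double of $Q$ on $V$, and $v_k\in V_{i(k)}$, $w_k\in V_{i(k)}^*$ for
$k\in F$. A triple is \emph{simple} if the $v_k$ generate $V$ and the
$w_k$ generate $V^*$ under the $x_a$. Given scalars $\lambda=(\lambda_i)$,
we write $Z_\lambda(n)$ for the space of simple solutions of
\begin{equation}\label{mom}
\mu:=\sum_a\eps(a)\,x_ax_{a^*}+\sum_{k\in F}v_kw_k=\lambda
\end{equation}
modulo $\GL(n)=\prod\GL(V_i)$. We consider only those $Z_\lambda(n)$ that
are not empty. They are smooth symplectic varieties, and are irreducible
by \cite[Theorem~1.2]{CB1}. For generic $\lambda$ all solutions are
simple, and $Z_\lambda(n)$ is the affine quiver variety of Nakajima
\cite{N}.

To define the group, we follow \cite{CB1} and regard $v_k$ and
$w_k=v_k^*$ as further arrows, with $\eps(v_k)=1$, which join $i(k)$ to a
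new vertex $\infty$ carrying the space $\C$. An \emph{orientation}
$\Omega$ is a choice of one arrow from each opposite pair in this enlarged
quiver. A path is \emph{one-way} (the term is from \cite{AL}) if its
arrows all lie in some orientation. If $W$ is a linear combination of
closed paths in $\Omega$, let $\Phi_W$ be the transformation
$$
x_a\mapsto x_a,\qquad x_{a^*}\mapsto x_{a^*}+\eps(a)\,\partial_aW
\qquad(a\in\Omega),
$$
where $\partial_a$ is the cyclic derivative. It is the time one flow of
the Hamiltonian $\tr W$, and comes from an automorphism of the path
algebra that fixes $\sum\eps(a)aa^*$. The \emph{tame group} $\Gamma$ is
generated by the $\Phi_W$, for all $\Omega$ and $W$. It acts
symplectically on every $Z_\lambda(n)$. For the Jordan quiver (one vertex
and one loop) with one label, we recover \eqref{cm} and \eqref{gens}.

Our hypothesis on the framing is the following:
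\begin{equation}\label{hyp}
r_i\ge1\ \text{for every vertex $i$, and}\ r_i\ge 2\
\text{if there is a loop at $i$.}
\end{equation}

\begin{theorem}\label{th1}
If \eqref{hyp} holds, then $\Gamma$ acts transitively on $Z_\lambda(n)$
for all $\lambda$ and $n$.
\end{theorem}

In fact, at a finite set of points the only constraint on the Taylor
polynomials of an element of $\Gamma$ is that they be symplectic.

\begin{theorem}\label{th2}
Suppose that \eqref{hyp} holds. Let $Z_1,\dots,Z_N$ be spaces of the form
$Z_\lambda(n)$, any two of which either coincide or have different
dimensions. Let $\psi_j:(Z_j,p_j)\to(Z_j,q_j)$ be germs of holomorphic
symplectic maps, where the $p_j$ are distinct and the $q_j$ are distinct.
Then for every $d\ge0$ there is an element of $\Gamma$ that has the same
$d$-jet as $\psi_j$ at $p_j$ for all $j$.

The same is true for the group $G$ and any Calogero--Moser spaces
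$Z_j=\mathcal C_{n_j}$.
\end{theorem}

The case $d=0$ says that the action is $N$-transitive for every $N$. For
the Jordan quiver with $r$ labels, $Z_1(n)$ is the Gibbons--Hermsen (or
spin Calogero--Moser) space, and Theorem~\ref{th2} applies to every rank
$r\ge1$. It applies also to $Z_0(n)$, the moduli space of framed
$SU(r)$-instantons of charge $n$.

Here is how these results relate to earlier work. Ginzburg \cite{Gi} and
Bocklandt and Le Bruyn \cite{BL} showed that smooth affine quiver
varieties are coadjoint orbits of the necklace Lie algebra. The latter
authors conjectured that, for any quiver, a certain group of automorphisms
containing $\Gamma$ acts transitively on these varieties (see
\cite[Conjecture~1]{CEET}). Bielawski and Pidstrygach \cite{BP} proved
transitivity for the Jordan quiver with $r=2$ and $\lambda\ne0$. For
larger $r$, Tacchella \cite{T} connected the points at which $X$ or $Y$
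has distinct eigenvalues. Chen, Eshmatov, Eshmatov and Tikaradze
\cite{CEET} treated cyclic quivers with a single label, a case that
\eqref{hyp} does not cover. On $\mathcal C_n$, Berest, Eshmatov and
Eshmatov \cite{BEE} proved double transitivity, and Kuyumzhiyan \cite{Ku}
proved the case $d=0$ of the last sentence of Theorem~\ref{th2}. We use
her theorem for that sentence only. Related results for holomorphic
automorphisms are in \cite{AH} and \cite{AHKS}.

Theorem~\ref{th1} proves the conjecture of Bocklandt and Le Bruyn under
the hypothesis \eqref{hyp}. One would like to remove the hypothesis
altogether, but that is impossible, however much the group is enlarged.

\begin{theorem}\label{th3}
Let $Q$ be of type $D_4$, with a single label at the central vertex. Let
$n$ be $2$ at that vertex and $1$ elsewhere, and let $\lambda$ be generic.
Then $Z_\lambda(n)$ is a smooth affine surface with finitely many
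automorphisms. Thus the conjecture of Bocklandt and Le Bruyn is false in
general.
\end{theorem}

These surfaces are deformations of a Kleinian singularity, and Castellan
\cite{Ca} has computed the isomorphisms between such deformations, so we
claim no novelty for the finiteness. We include a short proof because we
have not seen the consequence for the conjecture recorded.

Let us describe the proof of Theorem~\ref{th1}. For a general quiver
there is no matrix to diagonalize, so the method of \cite{BW} is not
available. As in \cite{CEET}, we study instead a Poisson algebra $P$
generated by Hamiltonians with known flows. We do so in a universal
algebra $S$ that maps to the functions on every $Z_\lambda(n)$. The
difficulty is that $P$ is in general much smaller than $S$ (compare
\cite{BP}): it is killed by a family of Poisson derivations $D_t$, indexed
by traces $t$ on the path algebra. In Sections~2--5 we show that the $D_t$
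account for everything that $P$ misses, and that none of them is tangent
to a quiver variety. It follows that $P$ separates points and tangent
vectors on each $Z_\lambda(n)$. Theorems~\ref{th1} and \ref{th2} are
deduced in Sections~6--8, and Theorem~\ref{th3} is proved in Section~9.
We assume \eqref{hyp} throughout Sections~2--7.

\section{The algebra $S$}

Let $B$ be the path algebra of the double of $Q$ (without $\infty$).
Paths are composed like linear maps, $|u|$ is the length of $u$, and $e_i$
is the trivial path at $i$. We put $c=\sum\eps(a)aa^*\in B$, and identify
$\lambda$ with $\sum\lambda_ie_i$. Let $A=\bigoplus A_s$ be the algebra,
graded by length, with a basis element $u_{kl}$ for each pair of labels
$k,l$ and each path $u$ from $i(l)$ to $i(k)$, and with product
$$
u_{kl}\,u'_{k'l'}=\delta_{lk'}\,(uu')_{kl'}\ .
$$
Let $S$ be the symmetric algebra of the vector space $A$. We write
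$\la y\ra$ for $y\in A$ regarded as an element of $S$, and grade $S$ by
$\deg\la u_{kl}\ra=|u|+2$. We evaluate $S$ on $\Rep(n)$ by the rule
$$
\la u_{kl}\ra=w_k\,u(x)\,v_l\ .
$$

The \emph{Hankel matrix} has rows indexed by the pairs $(k,u)$ with $u$
ending at $i(k)$, columns indexed by the pairs $(u',l)$ with $u'$
starting at $i(l)$, and entries $\la(uu')_{kl}\ra$. Its minors are
homogeneous elements of $S$. For composable paths $u,u'$ we also set
\begin{equation}\label{rel}
R_{kl}(u,u')=\la(u(c-\lambda)u')_{kl}\ra+\sum_m\la u_{km}\ra\la u'_{ml}\ra ,
\end{equation}
where $m$ runs over the labels at the vertex at which $u$ and $u'$ meet.
This element evaluates to $w_ku(\mu-\lambda)u'v_l$. The next lemma is the
usual minimal realization of systems theory.

\begin{lemma}\label{real}
{\rm(i)} If the Hankel matrix has finite rank at a character
$\rho:S\to\C$, then $\rho$ is evaluation at a simple triple. This triple
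satisfies \eqref{mom} if $\rho$ kills the elements \eqref{rel}.

{\rm(ii)} The local ring of $Z_\lambda(n)$ at any point is a localization
of the image of $S$, and $S$ separates the points of $Z_\lambda(n)$.
\end{lemma}
\begin{proof}
(i) The Hankel matrix at $\rho$ pairs $\bigoplus_ke_{i(k)}B$ with
$\bigoplus_lBe_{i(l)}$. Let $V$ be the quotient of the second space by the
kernel of the pairing. It is a finite dimensional $B$-module, and the
trivial paths provide vectors $v_l$ and covectors $w_k$ which generate $V$
and $V^*$. The last assertion follows from this generation property.

(ii) At a given point, choose a basis of $V$ among the vectors $u'v_l$ and
a basis of $V^*$ among the $w_ku$. Let $M$ be the corresponding square
submatrix of the Hankel matrix. Wherever $\det M\ne0$ the chosen vectors
remain a basis, and the coordinates of $(x,v,w)$ in this basis are given
by elements of $S[(\det M)^{-1}]$.
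\end{proof}

Part (i) applies to any character that vanishes on all sufficiently long
paths. Hence a non-zero element of $S$ is non-zero on some $\Rep(n)$, and
we may regard $S$ as an algebra of functions on $\bigsqcup_n\Rep(n)$. It
is stable under $\Gamma$. The Poisson bracket on $\Rep(n)$ is given by
$$
\{(x_a)_{\alpha\beta},(x_{a^*})_{\beta\alpha}\}=\eps(a),\qquad
\{(v_k)_\alpha,(w_k)_\alpha\}=1,
$$
all other pairs of coordinates commuting. For $y=u_{kl}$ and
$y'=u'_{k'l'}$ this yields
\begin{equation}\label{br}
\{\la y\ra,\la y'\ra\}=\la[y,y']\ra+
\sum_{\substack{u=u_1au_2\\ u'=u_1'a^*u_2'}}
\eps(a)\,\la(u_1u_2')_{kl'}\ra\,\la(u_1'u_2)_{k'l}\ra\ .
\end{equation}
Thus $S$ is a Poisson algebra. Its bracket has degree $-2$, and takes
values in the ideal $S_+$ spanned by the elements of positive degree.

\section{The derivations $D_t$}

A \emph{trace} is a linear function $t:B\to\C$ that vanishes on
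commutators, and hence on paths that are not closed. We call it
\emph{reduced} if all $t(e_i)=0$. For any trace $t$, define a derivation
$D_t$ of $S$ by
\begin{equation}\label{Dt}
D_t\la u_{kl}\ra=\delta_{kl}\,t(u)-\sum_{u=u_1au_2a^*u_3}
\eps(a)\,t(u_2)\,\la(u_1u_3)_{kl}\ra\ .
\end{equation}
This is a version for open paths of Schedler's necklace cobracket
\cite{S}. The proof below interprets it as a divergence, an idea familiar
for the Turaev cobracket from \cite{AKKN}.

If $t$ is supported on the paths of length $s$, then $D_t$ is homogeneous
of degree $-s-2$, and
\begin{equation}\label{low}
D_t\la u_{kl}\ra=\delta_{kl}\,t(u)\qquad\text{for }|u|\le s\ .
\end{equation}

\begin{lemma}\label{poisson}
We have $D_t\{f,g\}=\{D_tf,g\}+\{f,D_tg\}$ for all $f,g\in S$.
\end{lemma}
\begin{proof}
For fixed $f,g$ the identity is linear in $t$ and involves finitely many
of its values. Distinct necklaces define linearly independent trace
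functions on finite dimensional $B$-modules, so we may assume that $t$ is
the character of such a module $(V',x')$.

Evaluate $f$ on triples with underlying space $V\oplus V'$, written in
block form as
$$
\begin{pmatrix}x_a&y_a\\ z_a&x'_a\end{pmatrix},\qquad
\begin{pmatrix}v_k\\ v'_k\end{pmatrix},\qquad (w_k\ \ w'_k),
$$
and expand in the variables $\xi=(z,v')$ and $\eta=(y,w')$. Since $f$ is
invariant under the scalars acting on $V'$, we have $f=f_0+f_2+\cdots$,
where $f_0=f(x,v,w)$, the term $f_2$ is bilinear in $\xi$ and $\eta$, and
the remaining terms have order at least $4$. Then
$$
(fg)_2=f_0g_2+f_2g_0,\qquad
\{f,g\}_2=\{f_0,g_2\}+\{f_2,g_0\}+\{f_2,g_2\}',
$$
where the last bracket is taken in the variables $\xi,\eta$ alone. Let
$\kappa$ be the operation that replaces each product
$\xi_\alpha\eta_\beta$ by the constant $\{\xi_\alpha,\eta_\beta\}$. Under
$\{\,,\}'$ the bilinear forms make up a general linear Lie algebra, on
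which $\kappa$ is the trace up to sign. So $\kappa\{f_2,g_2\}'=0$, and
$f\mapsto\kappa(f_2)$ is a derivation of both the product and the bracket.

For $f=\la u_{kl}\ra$, the terms of $f_2$ that survive $\kappa$ are of two
kinds. The term $w'_ku(x')v'_l$ contributes $\delta_{kl}t(u)$, and a term
$w_ku_1(x)y_au_2(x')z_{a^*}u_3(x)v_l$ contributes
$-\eps(a)t(u_2)\la(u_1u_3)_{kl}\ra$. Hence $\kappa(f_2)=D_tf$.
\end{proof}

\begin{proposition}\label{rigid}
Let $I\subset S$ be the ideal of elements that vanish on $Z_\lambda(n)$.
If $D_tI\subset I$, then $t=0$.
\end{proposition}
\begin{proof}
Suppose that $t\ne0$. Let $t_s$ be its non-zero homogeneous component of
least length $s$, and put $D=D_{t_s}$. This is the component of highest
degree of $D_t$, so it preserves the ideal $\gr I$ spanned by the top
degree forms of elements of $I$. Since $D$ lowers degrees, $\exp D$ is a
Poisson automorphism of $S$, and it preserves $\gr I$.

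Let $o$ be the character with kernel $S_+$, and put $\rho=o\circ\exp D$.
Since $o$ kills $\gr I$ and $\{S,S\}$, so does $\rho$. Now $\gr I$
contains the Hankel minors of size greater than $\sum n_i$, and also the
elements \eqref{rel} with $\lambda$ replaced by $0$. By
Lemma~\ref{real}(i), $\rho$ is evaluation at a point $q$ of some
$Z_0(n')$. By Lemma~\ref{real}(ii) the Poisson tensor of this symplectic
variety vanishes at $q$, so $q$ is an isolated point. It is therefore
fixed by the action of $\C^*$ that rescales $(x,v,w)$, and hence
$\rho(S_+)=0$. But \eqref{low} gives $\rho\la u_{kk}\ra=t_s(u)$ for
$|u|=s$. Since every vertex has a label, we get $t_s=0$, a contradiction.
\end{proof}

We shall also need some of the relations \eqref{rel}. Let $J$ be the
Poisson ideal of $S$ generated by the $R_{kl}(e_{i(k)},u)$ with $k\ne l$.
It vanishes on $Z_\lambda(n)$.

\begin{lemma}\label{Jlem}
If $t$ is reduced, then $D_tJ\subset J$.
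\end{lemma}
\begin{proof}
Fix $k\ne l$, and write $e=e_{i(k)}$ and $R(u)=R_{kl}(e,u)$. In
$D_tR(u)$, the terms in which both deleted arrows belong to $u$ add up to
$-\sum\eps(a)t(u_2)R(u_1u_3)$. Those in which both belong to $c$ vanish,
since $t$ is reduced. Those in which one belongs to $c$ and the other,
say $b$, belongs to $u$ form the telescoping sum
$$
\sum_{u=u_1bu_2}\Bigl(t(u_1)\la(bu_2)_{kl}\ra-t(u_1b)\la(u_2)_{kl}\ra\Bigr)
=-t(u)\la e_{kl}\ra
$$
(a term is omitted if the argument of $t$ is not closed). This cancels
the only remaining term, $\la e_{kl}\ra t(u)$, which comes from $m=l$ in
\eqref{rel}. So $D_tR(u)\in J$, and Lemma~\ref{poisson} completes the
proof.
\end{proof}

\section{The subalgebra $P$ and its leading terms}

We call $\la u_{kl}\ra$ \emph{elementary} if the closed path $w_kuv_l$ is
one-way, that is, if $k\ne l$ and $u$ is one-way. Let $\Lambda$ be the
product of the following groups of linear substitutions: for each vertex,
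the symplectic group of the span of the loops there; and for each
unordered pair of distinct vertices $i,j$, the special linear group of the
span of the arrows $a:j\to i$, acting contragrediently on the
$\eps(a)a^*$. It is generated by transformations $\Phi_W$ with $W$
quadratic, so $\Lambda\subset\Gamma$.

Let $P$ be the Poisson subalgebra of $S$ generated by the
$\Lambda$-translates of the elementary functions and by the functions
$$
m_k=w_kv_k\qquad(k\in F).
$$
The $m_k$ are the Hamiltonians of the torus $T=(\C^*)^F$, which acts by
$v_k\mapsto z_kv_k$, $w_k\mapsto z_k^{-1}w_k$. The sum in \eqref{Dt}
contracts pairs of arrows by a $\Lambda$-invariant skew form, and this
form vanishes on the arrows of a one-way path. So Lemma~\ref{poisson}
gives
\begin{equation}\label{DP}
D_tP=0\qquad\text{for every reduced trace }t\ .
\end{equation}

Let $\fp_s$ be the space of all $y\in A_s$ such that $P+J$ contains an
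element $\la y\ra+f$, where $f$ is a polynomial of degree at most $s+2$ in
generators of length less than $s$. Since $P+J$ is closed under the
bracket, \eqref{br} shows that $\fp=\bigoplus\fp_s$ is a Lie subalgebra of
$A$. For $k\ne l$ it contains the $\Lambda$-translates of the $u_{kl}$
with $u$ one-way, and by \eqref{rel} it contains all the $(cu)_{kl}$.

\begin{proposition}\label{lead}
We have $[A,A]\subset\fp$.
\end{proposition}
\begin{proof}
We first show that $u_{kl}\in\fp$ whenever $k\ne l$, by induction on
$s=|u|$. For $s\le1$ the path is one-way, so let $s\ge2$. If an interior
vertex of $u$ has a label $m\ne k,l$, we cut $u=u'u''$ there and use
\begin{equation}\label{cut}
u_{kl}=[u'_{km},u''_{ml}]\ .
\end{equation}
If there is no such vertex, then by \eqref{hyp} we are in one of the two
cases below. Write $u\equiv u'$ if $(u-u')_{kl}\in\fp$. For suitably
composable paths $\alpha,\beta,\gamma$, each shorter than $s$, the
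identity
$[[\alpha_{kl},\beta_{lk}],\gamma_{kl}]
=(\alpha\beta\gamma+\gamma\beta\alpha)_{kl}$ gives
\begin{equation}\label{jordan}
\alpha\beta\gamma\equiv-\gamma\beta\alpha\ .
\end{equation}

\emph{Case 1: $u$ is a word in the loops at a vertex whose labels are $k$
and $l$.} Taking $\beta$ trivial, we see that rotating a word by
$1,\dots,s-1$ places changes its sign. If $s\ge3$, a rotation by two
places is also the result of two rotations by one place, so $u\equiv0$.

If $s=2$, the only words that are not one-way are $aa^*\equiv-a^*a$. For
distinct loops $a,b$ of $Q$, the element $(a+b)(a^*-b^*)$ is a
$\Lambda$-translate of $ab$, so $aa^*\equiv bb^*$. Finally, the component
of $c$ at our vertex is $\equiv0$, and its terms that do not consist of
loops are $\equiv 0$ by \eqref{cut}. If $Q$ has $g$ loops at the vertex,
we get $2g\,aa^*\equiv0$.

\emph{Case 2: $u$ alternates between two distinct vertices $i=i(k)$ and
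$j=i(l)$, with $r_i=r_j=1$.} There are no loops at $i$ or $j$, and
$s=2\nu+1$. In \eqref{jordan} we may take any three blocks of odd length.
Each such move is an odd permutation of the letters, and it permutes the
$\nu+1$ odd places and the $\nu$ even places separately.

These moves generate $\mathfrak S_{\nu+1}\times\mathfrak S_\nu$. Indeed,
the move with $|\alpha|=|\gamma|=1$ transposes the first and last odd
places, and the move with $|\beta|=|\gamma|=1$ rotates both sets of places
by one step. We thus get $\mathfrak S_{\nu+1}$, and then the rotation of
the even places alone. This suffices if $\nu\le2$. If $\nu\ge3$, the move
with $|\alpha|=|\gamma|=3$ acts on the even places by transposing the
first and the last.

Let $U$ be the span of the arrows $j\to i$. We have shown that the map
$u\mapsto u_{kl}\bmod\fp$ on our alternating paths factors through
$\bigwedge^{\nu+1}U\otimes\bigwedge^\nu U^*$. Let $\omega\in U\otimes U^*$
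be the canonical element. It is the part of $c$ that goes from $i$ to $j$
and back, so $cu'\equiv0$ and \eqref{cut} show that the map kills all
multiples of $\omega$. By the Lefschetz decomposition, the quotient of
$\bigwedge^{\nu+1}U\otimes\bigwedge^\nu U^*$ by these multiples is zero if
$s>\dim U$. Otherwise it is an irreducible $\mathrm{SL}(U)$-module,
generated by a monomial that contains no pair of opposite arrows. The
translates of that monomial are $\equiv0$, so again $u\equiv0$. This
completes the induction.

It remains to treat the commutators $[u_{kk},u'_{kk}]$ with $|u|>0$, since
any other commutator of basis elements is off-diagonal or is a commutator
of off-diagonal elements. By \eqref{hyp}, some vertex of $u$ (possibly its
endpoint) has a label $m\ne k$. So $u_{kk}=yy'$, with $y$ in position
$(k,m)$ and $y'$ in position $(m,k)$. Putting $y''=u'_{kk}$, we have
$$
[yy',y'']=[y,y'y'']+[y',y''y],
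$$
and all four arguments on the right are off-diagonal.
\end{proof}

\begin{corollary}\label{trace}
If $s\ge1$, every linear function on $A_s$ that kills $\fp_s$ has the form
$u_{kl}\mapsto\delta_{kl}t_s(u)$, where $t_s$ is a trace supported on the
paths of length $s$.
\end{corollary}
\begin{proof}
The function kills commutators. So it vanishes off the diagonal, and its
value on $u_{kk}$ depends only on the necklace of $u$. Every necklace
occurs, since every vertex has a label.
\end{proof}

\section{Separation of points and tangent vectors}

In this section and the next two we fix $Z=Z_\lambda(n)$. Let
$I\subset S$ be its ideal; it is a Poisson ideal containing $J$. We shall
use the following remark twice. Suppose that the differentials of a subset
$K\subset S$ span $T_p^*Z$, and that $f\in S$ satisfies
\begin{equation}\label{iter}
\{g_1,\{g_2,\dots\{g_q,f\}\dots\}\}(p)=0\qquad
\text{for all }q\ge0\text{ and }g_j\in K\ .
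\end{equation}
Then $f$ vanishes to infinite order at $p$ on the irreducible variety $Z$,
so $f\in I$.

\begin{proposition}\label{tangent}
The differentials of the elements of $P$ span $T^*_pZ$ for every $p\in Z$.
\end{proposition}
\begin{proof}
Let $\rho:S\to\C$ be evaluation at $p$. Let $\tau\in T_pZ$ kill $P$; we
regard $\tau$ as a derivation $S\to\C$ at $\rho$ that kills $I$. We
construct traces $t_s$, supported in length $s\ge1$, such that
$$
\tau_s=\tau-\rho\circ D_{t_1+\dots+t_s}
$$
kills all generators of length at most $s$. The generators of length $0$
lie in $P$, so $\tau_0=\tau$ has this property. Suppose that $\tau_{s-1}$
has been constructed. By \eqref{DP} and Lemma~\ref{Jlem} it kills $P+J$,
so its restriction to $A_s$ kills $\fp_s$. Corollary~\ref{trace} and
\eqref{low} now provide $t_s$. Putting $t=\sum t_s$, we obtain
$\tau=\rho\circ D_t$.

Let $f\in I$ and $g_j\in S$. Since $I$ is a Poisson ideal,
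Lemma~\ref{poisson} gives
$$
\{g_1,\dots\{g_q,D_tf\}\dots\}\equiv D_t\{g_1,\dots\{g_q,f\}\dots\}\pmod I .
$$
The right hand side vanishes at $p$, because $\tau(I)=0$. So $D_tf$
satisfies \eqref{iter} with $K=S$, whose differentials span $T_p^*Z$ by
Lemma~\ref{real}(ii). Thus $D_tI\subset I$. By Proposition~\ref{rigid} we
have $t=0$, and so $\tau=0$.
\end{proof}

\begin{proposition}\label{points}
The elements of $P$ separate the points of $Z$.
\end{proposition}
\begin{proof}
Suppose that the evaluations $\rho,\rho'$ at $p,p'\in Z$ agree on $P$. We
construct traces $t_s$ as before such that, with
$$
\theta_s=\exp D_{t_1}\circ\dots\circ\exp D_{t_s},
$$
the characters $\rho'$ and $\rho\circ\theta_s$ agree on the generators of
length at most $s$. Indeed, $\rho'$ and $\rho\circ\theta_{s-1}$ agree on
$P+J$ and on the generators of length less than $s$. Their difference on
$A_s$ therefore kills $\fp_s$, and defines the required $t_s$.

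By \eqref{low}, the sequence $\theta_s(f)$ is eventually constant for each
$f$. Its limit $\theta$ is a Poisson automorphism of $S$ that fixes $P$
pointwise; moreover $\theta-1$ lowers degrees, and
$\rho'=\rho\circ\theta$. For $f\in I$ and $g_j\in P$ we have
$$
\rho\{g_1,\dots\{g_q,\theta f\}\dots\}=\rho'\{g_1,\dots\{g_q,f\}\dots\}=0 .
$$
By Proposition~\ref{tangent} we may take $K=P$ in \eqref{iter}, so
$\theta I\subset I$. The derivation $\log\theta$ thus preserves $I$, and
by Lemma~\ref{real}(ii) it defines a vector field on $Z$. This field kills
$P$, so it is zero. Hence $\theta$ is the identity on $S/I$. It follows
that $\rho'=\rho$, and so $p'=p$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

For an orientation $\Omega$, let $\cH_\Omega\subset S$ be the set of all
functions $g\circ\gamma$, where $\gamma\in\Gamma$ and $g$ is a linear
combination of elementary functions whose paths $w_kuv_l$ lie in $\Omega$.
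Put $\cH=\bigcup\cH_\Omega$. The space at $\infty$ is one dimensional, so
any power of such a $g$ is again the trace of a combination of closed
paths in $\Omega$. Therefore
\begin{equation}\label{replica}
\text{the flow of $\varphi(h)$ lies in $\Gamma$ for every $h\in\cH$ and
every polynomial $\varphi$.}
\end{equation}
Each $\cH_\Omega$ is stable under $\Gamma$ and under $T$. On
differentiating, we see that
\begin{equation}\label{ideal}
\text{the span of $\cH_\Omega$ is stable under brackets with $\cH$ and
with the $m_k$.}
\end{equation}
In particular, $P$ lies in the commutative algebra generated by $\cH$ and
the $m_k$. The next lemma will let us dispense with the $m_k$.

\begin{lemma}\label{unit}
If a nowhere vanishing regular function $f$ on $Z$ transforms under $T$ by
a character $\chi$, then $\chi$ is trivial.
\end{lemma}
\begin{proof}
By theorems of Crawley-Boevey (\cite[Theorems~1.2 and 1.3]{CB1} and
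\cite{CB2}), the affine quotient
$\overline Z=\mu^{-1}(\lambda)/\!\!/\GL(n)$ is irreducible and normal, and
is a finite union of strata of even dimension, the open one being $Z$. So
$f$ and $1/f$ extend to $\overline Z$, and it is enough to find a fixed
point of $T$ there.

Consider the pairs consisting of a triple and a number $\zeta$ such that
$\mu=\zeta\lambda$. Let $\mathfrak M_0$ be their affine quotient by
$\GL(n)$, and let $\mathfrak M$ be the quotient of the open set on which
the $v_k$ generate $V$. On this set the action is free and $\mu$ is a
submersion, so $\zeta:\mathfrak M\to\C$ is smooth. The map
$\mathfrak M\to\mathfrak M_0$ is projective (see \cite{Ki}). Its image is
closed, non-empty and stable under rescaling, so it contains the origin.
The fibre over the origin is a projective variety, and thus contains a
fixed point of $T$. The fixed locus $\mathfrak M^T$ is again smooth over
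$\C$, so it has a point with $\zeta\ne0$, and after rescaling one with
$\zeta=1$. The image of this point in $\overline Z$ is fixed.
\end{proof}

We recall two standard facts about a group generated by algebraic actions
of the additive group on a variety (see \cite[Section~1]{AFKKZ}). Its
orbits are irreducible and locally closed. If the generating family is
closed under conjugation, its vector fields span the tangent spaces to the
orbits.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Gamma_0\subset\Gamma$ be generated by the flows of the $h\in\cH$; it
is normalized by $T$. By Proposition~\ref{tangent}, the Hamiltonian vector
fields of $\cH$ and of the $m_k$ span every tangent space of $Z$. So the
orbits of $T\Gamma_0$ are open, and there is only one.

Let $O=\Gamma_0p$ be an orbit of $\Gamma_0$. Then $T\times O\to Z$ is a
surjective submersion, and $T'=\{z\in T: zp\in O\}$ is a locally closed,
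hence closed, subgroup of $T$. If a character $\chi$ is trivial on $T'$,
the formula $f(zq)=\chi(z)$, for $z\in T$ and $q\in O$, defines a regular
function on $Z$. Lemma~\ref{unit} shows that $\chi$ is trivial. Hence
$T'=T$, and $O=Z$.
\end{proof}

Since $\Gamma_0$ is itself transitive, we have also proved

\begin{corollary}\label{span}
The differentials of the $h\in\cH$ span every cotangent space of $Z$.
\end{corollary}

\section{The families $\cH_\Omega$}

To move several points independently, we need to know that one
orientation is enough. The advantage of a single family $\cH_\Omega$ is
the following irreducibility property.

\begin{lemma}\label{irr}
Consider finitely many conditions on $h\in\cH_\Omega$, each of the form
$h(p)\ne h(p')$ or $dh(p)\notin L$, where $L$ is a linear subspace. If
each can be satisfied, then all can be satisfied at once.
\end{lemma}
\begin{proof}
Suppose that $g_j\circ\gamma_j$ satisfies the $j$th condition. Write the
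$\gamma_j$ as products of generators $\Phi_W$, and replace each factor by
$\Phi_{\zeta W}$ with its own parameter $\zeta$. Then
$(\sum z_jg_j)\circ\gamma_1\gamma_2\cdots$ becomes a polynomial family in
$\cH_\Omega$ that contains each of the given functions. Each condition
defines a non-empty Zariski open set of parameters.
\end{proof}

Let $E_\Omega\subset T^*Z$ be spanned by the $dh$ with $h\in\cH_\Omega$.
It is invariant under the transitive group $\Gamma$, so it is a subbundle,
and inclusions and orthogonality among the $E_\Omega$ can be tested at one
point.

\begin{proposition}\label{one}
Each $E_\Omega$ is either $0$ or $T^*Z$.
\end{proposition}
\begin{proof}
Fix $p\in Z$, and let $\pi$ be the Poisson form on $T_p^*Z$. For
$h\in\cH$, the flow of $(h-h(p))^2$ lies in $\Gamma$ and fixes $p$. It
acts on $T_p^*Z$ by the transvections
$\xi\mapsto\xi+\zeta\,\pi(dh,\xi)\,dh$. So $dh(p)$ either lies in
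$E_{\Omega'}$ or is orthogonal to it. By Lemma~\ref{irr}, the same
alternative holds for the whole of $E_\Omega$. By symmetry, $E_\Omega$ and
$E_{\Omega'}$ are equal or orthogonal. If they differ, their intersection
is orthogonal to every $E_{\Omega''}$, so it is zero by
Corollary~\ref{span}.

Thus an elementary function $h$ that is non-constant on $Z$ determines a
bundle $E(h)$, namely $E_\Omega$ for any $\Omega$ containing its path.
Every non-zero $E_\Omega$ arises in this way. We have $E(h)=E(h')$ if $h$
and $h'$ are \emph{compatible} (their paths lie in a common orientation),
or if $\{h,h'\}\ne0$ on $Z$, or if $h'=\pm h\circ\gamma$ with
$\gamma\in\Gamma$. By Corollary~\ref{span}, it is enough to show that all
the $E(h)$ coincide.

Let $h=\la u_{kl}\ra$ be non-constant. If $|u|\ge2$, write $u=u'a$. By
\eqref{hyp} there is a label $m\ne l$ at the head of $a$, and \eqref{br}
gives $\{\la u'_{km}\ra,\la a_{ml}\ra\}=h$. So $\la a_{ml}\ra$ is
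non-constant, and it is compatible with $h$. We may therefore confine
ourselves to paths of length at most $1$.

For such a path put $h^*=\la u^*_{lk}\ra$, where $e_i^*=e_i$. If $u$ is an
arrow $a$, the time $\zeta$ flow of $h$ takes $h^*$ to
$$
(w_l+\zeta w_kx_a)\,(x_{a^*}+\zeta\eps(a)v_lw_k)\,(v_k-\zeta x_av_l),
$$
in which the coefficient of $\zeta^3$ is $-\eps(a)h^2$. If $u$ is trivial,
we get $(w_l+\zeta w_k)(v_k-\zeta v_l)$, in which the coefficient of
$\zeta^2$ is $-h$. In either case $\{h,h^*\}\ne0$ on $Z$, so
$E(h^*)=E(h)$.

Now let $h'=\la u'_{k'l'}\ra$ be a second such function. If $u$ is an
arrow that is not a loop and $u'\in\{u,u^*\}$, then whichever of $h'$ and
$h'^*$ involves $u$ is compatible with $h$. In the other cases, after
replacing $h'$ by $h'^*$ if necessary, we have $k'\ne l$ and $l'\ne k$.
Then $h$ and $h'$ are compatible unless $u'=u^*$ is a loop; and in that
event an element of $\Lambda$ replaces $u^*$ by $u$. So $E(h)=E(h')$.
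\end{proof}

\begin{proposition}\label{sep}
If $E_\Omega\ne0$, then $\cH_\Omega$ separates the points of $Z$. It also
separates them from the points of any $Z'=Z_{\lambda'}(n')$ with
$\dim Z'\ne\dim Z$.
\end{proposition}
\begin{proof}
Call two points equivalent if $\cH_\Omega$ does not separate them. Since
$E_\Omega=T^*Z$, the equivalence classes in $Z$ are finite. Let
$p,p'\in Z$ be equivalent, and let $O\subset Z\times Z$ be the
$\Gamma$-orbit of $(p,p')$. It consists of equivalent pairs, and projects
onto $Z$ with finite fibres. So its tangent spaces are spanned by the
diagonal Hamiltonian vector fields of the $h\in\cH_\Omega$.

Let $f$ be an element of $\cH$ or one of the $m_k$. By \eqref{ideal},
these vector fields kill the function $f(q')-f(q)$ on $O$, which is
therefore a constant $\sigma$. Choose $p_0=p,p_1,p_2,\dots$ with
$(p_j,p_{j+1})\in O$. These points lie in one finite class, and
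$f(p_j)=f(p)+j\sigma$, so $\sigma=0$. Hence $P$ does not separate $p$ from
$p'$, and $p=p'$ by Proposition~\ref{points}.

If $p\in Z$ is equivalent to $p'\in Z'$, then by \eqref{ideal} the skew
forms $\{h,h'\}(p)$ and $\{h,h'\}(p')$ on the span of $\cH_\Omega$
coincide. By Proposition~\ref{one}, the first has rank $\dim Z>0$, and the
second has rank $0$ or $\dim Z'$. So $\dim Z'=\dim Z$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

The argument is a Hamiltonian form of the method of replicas in
\cite{AFKKZ}. Call a set of non-zero vectors in a symplectic vector space
\emph{connected} if it cannot be divided into two non-empty, mutually
orthogonal parts.

\begin{lemma}\label{jets}
Let $K$ be a set of germs of functions vanishing at a point $p$ of a
complex symplectic manifold. Suppose that their differentials at $p$ form
a connected spanning set. Then the flows of the $h^\nu$, for $h\in K$ and
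$\nu\ge2$, generate the group of $d$-jets of local symplectic maps fixing
$p$.
\end{lemma}
\begin{proof}
We may assume that $d\ge1$. The group of $d$-jets is a connected algebraic
group with Lie algebra $\fm^2/\fm^{d+2}$, where $\fm$ is the maximal ideal
at $p$. Our flows are unipotent subgroups, so they generate a closed
subgroup. Let $\mathfrak k$ be its Lie algebra, and let
$\mathfrak k_\nu\subset\Sym^\nu T_p^*$ be the associated graded pieces.

Suppose that $\Sym^2L\subset\mathfrak k_2$ for a subspace $L$, and that
$\xi=dh(p)$ is not orthogonal to $L$, where $h\in K$. For generic
$\eta\in L$, the bracket $\{\xi^2,\eta^2\}$ is a non-zero multiple of
$\xi\eta$. So $\Sym^2(L+\C\xi)\subset\mathfrak k_2$. By connectedness,
$\mathfrak k_2$ is the whole symplectic Lie algebra. For $\nu\le d+1$,
the space $\mathfrak k_\nu$ is then a submodule of the irreducible module
$\Sym^\nu T_p^*$. It contains $\xi^\nu$, so it is the whole module.
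\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may discard any $Z_j$ that is a point. Suppose first that \eqref{hyp}
holds. Fix $j$, and use Corollary~\ref{span} to choose $\Omega$ with
$E_\Omega\ne0$ on $Z_j$. Let $K_j$ be the set of $h\in\cH_\Omega$ such
that $dh(p_j)\ne0$ and $h(p_i)\ne h(p_j)$ for all $i\ne j$. By
Propositions~\ref{one} and \ref{sep} and Lemma~\ref{irr}, the covectors
$dh(p_j)$ with $h\in K_j$ do not lie in any finite union of proper
subspaces. In particular they form a connected spanning set.

For $h\in K_j$ and $\nu\ge1$, choose a polynomial $\varphi(z)$ that agrees
to high order with $(z-h(p_j))^\nu$ at $h(p_j)$, and vanishes to high
order at the other $h(p_i)$. By \eqref{replica}, the flow of $\varphi(h)$
lies in $\Gamma$.

Taking $\nu=1$, we obtain vector fields that span the tangent space at
$p_j$ and vanish at the other points. So all orbits of $\Gamma$ are open
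in the space of $N$-tuples of distinct points of $\prod Z_j$. That space
is irreducible, so it is a single orbit, and we may assume that $q_j=p_j$
for all $j$. Taking $\nu\ge2$ and applying Lemma~\ref{jets}, we realize
any symplectic $d$-jet at $p_j$ by an element of $\Gamma$ whose $d$-jets
at the other points are trivial. The product of these elements over $j$ is
the one we want.

Now let $Z_j=\mathcal C_{n_j}$. Kuyumzhiyan's theorem \cite{Ku} states
that $G$ is transitive on the $N$-tuples of distinct points of
$\prod Z_j$. So we may assume that $q_j=p_j$, and choose these points as
we please. In $\mathcal C_n$ take
$$
X=\mathrm{diag}(x_1,\dots,x_n),\qquad
Y_{\alpha\beta}=(x_\beta-x_\alpha)^{-1}\ \ (\alpha\ne\beta),\qquad
Y_{\alpha\alpha}=\zeta b_\alpha,
$$
where the $x_\alpha$ are distinct, the $b_\alpha$ are distinct, and
$\zeta$ is large. Near this point the eigenvalues $x_\alpha$ of $X$ and
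$y_\beta$ of $Y$ are holomorphic functions, and each of the two sets
Poisson commutes. The perturbation series for a simple eigenvalue shows
that $\{x_\alpha,y_\beta\}=\partial y_\beta/\partial Y_{\alpha\alpha}$ is
$1+O(\zeta^{-2})$ for $\alpha=\beta$, and is
$$
Y_{\alpha\beta}Y_{\beta\alpha}\,(b_\beta-b_\alpha)^{-2}\,\zeta^{-2}
+O(\zeta^{-3})
$$
otherwise. This matrix of brackets is invertible and has no zero entry, so
the $dx_\alpha$ and $dy_\beta$ form a connected basis.

Choose each $p_j$ in this way. By adding scalars to $X$ and $Y$, we can
make the spectra of $X$ at different points disjoint, and likewise those
of $Y$. The flows of $\tr\varphi(X)=\sum\varphi(x_\alpha)$ and
$\tr\varphi(Y)=\sum\varphi(y_\beta)$ lie in $G$. We can prescribe a jet of
$\varphi$ at one eigenvalue and make $\varphi$ vanish to high order at all
the others, so Lemma~\ref{jets} finishes the proof as before.
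\end{proof}

\section{The conjecture of Bocklandt and Le Bruyn}

The group in the conjecture consists of automorphisms of the path algebra
with traces allowed as coefficients. It acts on the quiver variety by
algebraic automorphisms, so an infinite variety with finitely many
automorphisms is a counterexample.

\begin{proof}[Proof of Theorem \ref{th3}]
With $\infty$ adjoined, the quiver is $\widetilde D_4$ and the dimension
vector is its minimal imaginary root. For generic $\lambda$ every solution
of \eqref{mom} is simple, so $Z=Z_\lambda(n)$ is smooth and affine. Each
of the four outer vertices contributes to $\mu$ a $2\times2$ matrix of
rank one with a prescribed non-zero trace. Passing to traceless parts, we
identify $Z$ with the space of quadruples of vectors
$\beta_j\in\mathfrak{sl}_2\cong\C^3$, modulo $\mathrm{SO}_3$, such that
$\sum\beta_j=0$ and the $(\beta_j,\beta_j)=q_j$ are given constants.

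The invariants are generated by $x=(\beta_2,\beta_3)$,
$y=(\beta_1,\beta_3)$, $z=(\beta_1,\beta_2)$ and
$\Delta=\det(\beta_1,\beta_2,\beta_3)$. The relations are
$2(x+y+z)=q_4-q_1-q_2-q_3$ and
$$
\Delta^2=2xyz-q_1x^2-q_2y^2-q_3z^2+q_1q_2q_3\ .
$$
So $Z$ is a cubic surface in the coordinates $(x,y,\Delta)$. Its closure
in $\mathbb P^3$ meets the plane at infinity in the three concurrent lines
$xy(x+y)=0$. The closure is smooth along these lines: away from their
common point because the plane section is smooth, and at that point
because of the term $\Delta^2$. Blowing up the common point gives a
completion $\Sigma$ of $Z$ with normal crossing boundary. The boundary
consists of a $(-1)$-curve $E$ and three disjoint $(-2)$-curves that meet
$E$.

An automorphism of $Z$ is a birational map of $\Sigma$. Let
$\sigma,\sigma':\Sigma'\to\Sigma$ be its minimal resolution; both maps are
sequences of blow-ups of boundary points. Suppose that $\sigma'$ is not an
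isomorphism, and let $C$ be the exceptional curve of its last blow-up.
Then $C$ is a $(-1)$-curve that meets at most two other boundary
components. By minimality $\sigma$ does not contract $C$. Since blowing up
cannot increase self-intersection numbers, $C$ is the strict transform of
$E$, and no point of $E$ has been blown up. But then $C$ meets three other
boundary components, a contradiction.

So $\sigma'$ is an isomorphism, and by symmetry so is $\sigma$. The
resulting automorphism of $\Sigma$ preserves $E$, and descends to the
projective cubic. A smooth cubic surface has only finitely many
automorphisms, which proves the theorem.
\end{proof}

The condition \eqref{hyp} is not necessary for transitivity. It need only
be imposed on the support of $n$, and the varieties of \cite{BW} and
\cite{CEET} do not satisfy it. We have not found a necessary and
sufficient condition. In particular, we do not know whether it is enough
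that every vertex be framed. The first case to decide is that of one
vertex with two loops and one label. There no one-way closed path passes
through $\infty$, so a different supply of Hamiltonians would be needed.

\begin{thebibliography}{AFKKZ}

\bibitem[AL]{AL} J.~Adriaenssens and L.~Le Bruyn, \emph{Trees of
semi-simple algebras}, arXiv:math/0507503.

\bibitem[AKKN]{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef,
\emph{The Goldman--Turaev Lie bialgebra in genus zero and the
Kashiwara--Vergne problem}, Adv. Math. \textbf{326} (2018), 1--53.

\bibitem[AH]{AH} R.~B.~Andrist and G.~Huang, \emph{The symplectic
holomorphic density property for Calogero--Moser spaces},
arXiv:2301.09444.

\bibitem[AHKS]{AHKS} R.~B.~Andrist, G.~Huang, F.~Kutzschebauch and
J.~Schott, \emph{Parametric symplectic jet interpolation},
arXiv:2407.17581.

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman,
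F.~Kutzschebauch and M.~Zaidenberg, \emph{Flexible varieties and
automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[BEE]{BEE} Yu.~Berest, A.~Eshmatov and F.~Eshmatov,
\emph{Multitransitivity of Calogero--Moser spaces}, Transform. Groups
\textbf{21} (2016), 35--50.

\bibitem[BW]{BW} Yu.~Berest and G.~Wilson, \emph{Automorphisms and ideals
of the Weyl algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem[BP]{BP} R.~Bielawski and V.~Pidstrygach, \emph{On the symplectic
structure of instanton moduli spaces}, arXiv:0812.4918.

\bibitem[BL]{BL} R.~Bocklandt and L.~Le Bruyn, \emph{Necklace Lie algebras
and noncommutative symplectic geometry}, Math. Z. \textbf{240} (2002),
141--167.

\bibitem[Ca]{Ca} S.~Castellan, \emph{Automorphism groups of deformations
and quantizations of Kleinian singularities}, arXiv:2309.17350.

\bibitem[CEET]{CEET} X.~Chen, A.~Eshmatov, F.~Eshmatov and A.~Tikaradze,
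\emph{On transitive action on quiver varieties}, arXiv:1811.03248.

\bibitem[CB1]{CB1} W.~Crawley-Boevey, \emph{Geometry of the moment map for
representations of quivers}, Compositio Math. \textbf{126} (2001),
257--293.

\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{Normality of
Marsden--Weinstein reductions for representations of quivers}, Math. Ann.
\textbf{325} (2003), 55--79.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Non-commutative symplectic geometry,
quiver varieties, and operads}, Math. Res. Lett. \textbf{8} (2001),
377--400.

\bibitem[Ki]{Ki} A.~D.~King, \emph{Moduli of representations of finite
dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994),
515--530.

\bibitem[Ku]{Ku} K.~Kuyumzhiyan, \emph{Infinite transitivity for
Calogero--Moser spaces}, arXiv:1807.05723.

\bibitem[N]{N} H.~Nakajima, \emph{Instantons on ALE spaces, quiver
varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994),
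365--416.

\bibitem[S]{S} T.~Schedler, \emph{A Hopf algebra quantizing a necklace Lie
algebra canonically associated to a quiver}, arXiv:math/0406200.

\bibitem[T]{T} A.~Tacchella, \emph{On a family of quivers related to the
Gibbons--Hermsen system}, arXiv:1311.4403.

\bibitem[W]{W} G.~Wilson, \emph{Collisions of Calogero--Moser particles
and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}
\end{document}
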